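\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\logdisc}{\nabla_{\log}}

\title{Positivity of logarithmic discriminants in all orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithmic discriminant of a generic real hyperplane arrangement is known to avoid the positive orthant. We determine, for every essential complex arrangement, all real orthants that it avoids. If the complement has non-zero Euler characteristic, the positive orthant is avoided precisely when the arrangement is real. The other orthants are governed by a factorization of the signs of the maximal minors. This extends Varchenko's theorem on real critical points to exponents of mixed signs.
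\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal A$ be an essential arrangement of $n+1$ affine hyperplanes $\ell_i(x)=0$ in $\CC^d$, with complement $X$. The function
\[
\mathcal L_u=u_0\log\ell_0+\dots+u_n\log\ell_n
\]
is a log-likelihood function in statistics and a scattering potential in physics. For generic exponents $u$ it has $|\chi(X)|$ critical points, all non-degenerate \cite{OT}. Kayser, Kretschmer and Telen \cite{KKT} introduced the \emph{logarithmic discriminant} $\logdisc$, the closure of the set of $u$ for which some critical point in $X$ is degenerate.

Their main theorem concerns generic arrangements with $n\ge d+1$. It says that $\logdisc$ is irreducible, that it is the zero set of a polynomial of degree $2d\binom{n-1}{d}$, and that for real $\ell_i$ this polynomial can be chosen positive on $\RR^{n+1}_+$. The last assertion holds for all real arrangements without flats at infinity \cite[Section 4]{KKT}. It rests on Varchenko's theorem that, for positive $u$, the critical points are real, with one in each bounded chamber \cite{Var95}.

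This paper replaces the positivity assertion by a necessary and sufficient condition, for all arrangements and all signs of the exponents. Two small cases show what to expect.

\begin{exa}\label{ex:intro}
Let $\mathcal A$ consist of the vertices of a triangle in $\CC$. For positive $u$, the two critical points are the foci of an inscribed ellipse \cite[\S4]{Marden}. They collide when the ellipse is the incircle, so positivity fails. Next, let $X=\mathcal M_{0,5}$. Expanding the determinant in \cite[Section 8]{KKT} gives the equation
\[
\Delta_{\log}=a^2+b^2+c^2-2ab-2ac-2bc,\qquad (a,b,c)=(s_{12}s_{34},\,s_{13}s_{24},\,s_{14}s_{23}).
\]
This is positive whenever two of $a,b,c$ have opposite signs. So positivity holds on many orthants besides the positive one.
\end{exa}

We treat the hyperplane at infinity like the others. Set $E=\{0,\dots,n,\infty\}$ and $u_\infty=-u_0-\dots-u_n$. Let $L$ be the $(d+1)\times E$ matrix of the homogenized forms, and let $M$ be its matroid. Then $\chi(X)\ne0$ if and only if $M$ is connected \cite{Crapo}. Every non-constant sign vector $\sigma\in\{+,-\}^E$ defines an \emph{orthant}
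\[
O_\sigma=\Big\{u\in\RR^E:\ \textstyle\sum_e u_e=0,\ \operatorname{sign}(u)=\sigma\Big\}.
\]
The positive orthant $\RR_+^{n+1}$ is the one whose only minus sign is at $\infty$.

We call $\mathcal A$ \emph{real} if it has real equations in suitable affine coordinates. In that case take $L$ real, list the columns in $P=\sigma^{-1}(+)$ before those in $N=\sigma^{-1}(-)$, and let $p_B$ denote the maximal minors. We say that $\sigma$ \emph{splits} $\mathcal A$ if there are signs $\alpha(I),\gamma(J)\in\{\pm1\}$ such that
\begin{equation}\label{eq:split}
\alpha(I)\,\gamma(J)\,p_{I\cup J}\ \ge\ 0\qquad\text{for all } I\subseteq P,\ J\subseteq N \text{ with } |I|+|J|=d+1 .
\end{equation}
This depends only on the oriented matroid of $L$, up to reorientation.

\begin{thm}[\ref{cor:real}, \ref{prop:converse}, \ref{thm:positive}, \ref{thm:nonreal}, \ref{thm:general}]\label{thm:main}
Let $\mathcal A$ be an essential complex arrangement with $\chi(X)\neq0$.
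\begin{enumerate}
\item We have $\logdisc\cap\RR^{n+1}_+=\emptyset$ if and only if $\mathcal A$ is real.
\item If $\mathcal A$ is real and $\sigma$ splits $\mathcal A$, then $\logdisc\cap O_\sigma=\emptyset$. Moreover, for every $u\in O_\sigma$ all critical points of $\mathcal L_u$ are real, and no chamber contains two of them.
\item If $M$ is $3$-connected and $n\ge3$, then $\logdisc\cap O_\sigma=\emptyset$ if and only if $\mathcal A$ is real and $\sigma$ splits $\mathcal A$.
\end{enumerate}
\end{thm}

Part (iii) covers the generic arrangements of \cite{KKT} with $n\geq 3$. Section~\ref{sec:general} removes its hypotheses and decides whether $\logdisc$ meets $O_\sigma$ for every essential arrangement and every $\sigma$. If $\logdisc$ is a hypersurface in (ii), then its equation can be scaled to be real, and hence positive on the convex set $O_\sigma$.

A sign vector with a single minus sign always splits, and this is Varchenko's case. For another family, suppose that all maximal minors of $L$ are non-negative in some order of $E$. Then every $\sigma$ with one sign change splits. For $d=1$, splitting means that $P$ and $N$ lie on disjoint arcs of $\PP^1(\RR)$.

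The ``if'' half of (i) can also be deduced from Varchenko's count of critical points for unbalanced weights \cite[Section 2]{Var15}. To our knowledge, the converse and the classification of orthants are new. Our main external input is a theorem of Denham, Schulze and Walther on configuration hypersurfaces \cite{DSW}. Goertz, Sturmfels and Telen \cite{GST} use these hypersurfaces to parametrize a toric analogue of $\logdisc$. We borrow the use of Perron--Frobenius theory on matrices of minors from Gantmacher and Krein \cite{GK}, and the sign test for multiple eigenvalues from Longuet-Higgins \cite{LH}. The principle that real fibers prevent ramification at smooth points is due to Kummer and Shamovich \cite{KS}.

Section~\ref{sec:setup} describes degenerate critical points by a quadratic form. Section~\ref{sec:split} relates that form to condition \eqref{eq:split}, and Section~\ref{sec:positive} proves positivity. Section~\ref{sec:nonreal} treats arrangements that are not real. Section~\ref{sec:general} gives the general criterion and completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:M0m} we list the orthants on which the scattering equations have only real solutions.

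\medskip
\textbf{Notation.} A \emph{configuration} is a subspace $W\subseteq\CC^E$, such as the row span of $L$. We write $r=\dim W$ and view the coordinates $x_e$ as linear forms on $W$, or as points of $\PP(W^*)$. Matroid terminology \cite{Oxley} refers to these forms, and parallel elements are allowed. Deleting $e$ means forgetting $x_e$, contracting $e$ means imposing $x_e=0$, and the dual of $W$ is $W^\perp$. Products and quotients of vectors are entrywise, and $\TT=(\CC^*)^E$.

We call $W$ \emph{real} if some $tW$ with $t\in\TT$ is stable under conjugation, and we then assume $W=\overline W$. Reality is preserved by duality, by minors, and by series and parallel extensions. For connected $W$ the real form is unique up to real rescaling, because only scalars in $\TT$ stabilize $W$.

We put $u(S)=\sum_{e\in S}u_e$ and regard $\logdisc(W)$ as a cone in $H=\{u\in\CC^E:u(E)=0\}$. A point $u\in H$ is \emph{non-resonant} if $u(S)\ne0$ for all $\emptyset\neq S\subsetneq E$. It is \emph{degenerate} if $\mathcal L_u$ has a degenerate critical point.

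\section{Critical points and the configuration form}\label{sec:setup}

We have $X=(W\cap\TT)/\CC^*$ and $\mathcal L_u=\sum_e u_e\log x_e$. A point $x\in W\cap\TT$ is critical if and only if $y=u/x$ lies in $W^\perp$. For $z\in\CC^E$, consider the quadratic form $Q_z=\sum_e z_ex_e^2$ on $W$. Its kernel is
\[
K_z=\{x\in W: zx\in W^\perp\}.
\]

\begin{lemma}\label{lem:kernel}
If $x,x'$ are critical points of $\mathcal L_u$, then both lie in $K_{u/(xx')}$. The point $x$ is degenerate if and only if $\dim K_{u/x^2}\ge2$. If $u\in\TT$, then $y=u/x$ is a critical point for $W^\perp$, and it is degenerate if and only if $x$ is.
\end{lemma}

\begin{proof}
For $z=u/(xx')$ we have $zx=u/x'\in W^\perp$ and $zx'=u/x\in W^\perp$. For $z=u/x^2$, the Hessian in an affine chart is the restriction of $-Q_z$ to a complement of the line $\CC x\subseteq K_z$. The last claim follows from $K_{1/z}(W^\perp)=zK_z(W)$.
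\end{proof}

Let $Z=Z(W)\subseteq\CC^E$ be the scheme defined by the $(r-1)$-minors of $Q_z$. Its points are the $z$ with $\dim K_z\ge2$.

\begin{thm}[{\cite[Main Theorem]{DSW}}]\label{thm:DSW}
If $W$ is connected and $r\ge2$, then $Z$ is reduced of codimension $3$. If in addition $W$ is $3$-connected, then $Z$ is irreducible.
\end{thm}

To follow critical points that leave $X$, we use Kapranov's visible contour \cite{Kap}. Let $W$ be connected, and let $V$ be the closure of $\TT\cdot W$ in the Grassmannian. This is the normal toric variety of the base polytope of $M$, with torus $\TT/\CC^*$ \cite{GGMS,White}. An orbit of codimension $m-1$ consists of the translates of a direct sum $W_1\oplus\dots\oplus W_m$. Here the $W_j\subseteq\CC^{E_j}$ are connected minors of $W$, and $E=E_1\sqcup\dots\sqcup E_m$. Define
\[
Y=\{(W',u)\in V\times H:\ \one\in W',\ u\in W'^\perp\},\qquad f\colon Y\to H,\quad (W',u)\mapsto u .
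\]
The map $f$ is proper. We have an isomorphism
\begin{equation}\label{eq:bundle}
\TT\times Y\ \cong\ \{(W',x,y): W'\in V,\ x\in W'\cap\TT,\ y\in W'^\perp\},
\end{equation}
given by $(t,W',u)\mapsto(tW',t,u/t)$. The right side is open in a vector bundle over $V$. So $Y$ is irreducible of dimension $\dim H$.

If $W'=x^{-1}(W_1\oplus\dots\oplus W_m)$, then $(W',u)\in Y$ means that
\begin{equation}\label{eq:boundary}
u(E_j)=0\ \text{ and }\ x|_{E_j}\text{ is a critical point for }(W_j,u|_{E_j}),\qquad j=1,\dots,m.
\end{equation}
We say that such a point of $Y$ has $m$ \emph{parts}. The points with one part form the smooth variety $Y^\circ$ of pairs $([x],u)$ with $x$ critical for $\mathcal L_u$. On $Y^\circ$, the map $f$ ramifies exactly at the degenerate critical points.

\begin{lemma}\label{lem:cover}
Let $W$ be connected. A generic point of $Y^\circ$ is non-degenerate, and every non-resonant $u$ has a critical point. Over the non-resonant, non-degenerate $u$, the critical points form a finite covering space.
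\end{lemma}

\begin{proof}
Since $\chi(X)\neq0$, the proper map $f$ is dominant \cite{OT}. It is therefore surjective and generically unramified. By \eqref{eq:boundary}, its fibers over non-resonant points lie in $Y^\circ$.
\end{proof}

\section{Sign vectors that split an arrangement}\label{sec:split}

In this section $W$ is real. Write $Z_\sigma$ for the set of real points of $Z$ with sign vector $\sigma$.

\begin{thm}\label{thm:spectral}
Let $W$ be real and connected. If $\sigma$ splits $W$, then $Z_\sigma=\emptyset$. Otherwise $Z_\sigma$ has real dimension $|E|-3$.
\end{thm}

\begin{proof}
For $r=1$ every $\sigma$ splits and $Z=\emptyset$. So let $r\ge2$. Then $\dim Z_\sigma\le|E|-3$ by Theorem~\ref{thm:DSW}. For $t\in\RR^E_{\ge0}$ consider the matrices
\[
C_k(t)=\big(t^It^J\,p_{I\cup J}\big)_{I,J},\qquad I\in\tbinom Pk,\quad J\in\tbinom N{r-k},\qquad t^I=\textstyle\prod_{e\in I}t_e,
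\]
omitting those that vanish identically. Let $G_k$ be the bipartite graph formed by the edges $(I,J)$ with $p_{I\cup J}\neq0$, each carrying the sign of $p_{I\cup J}$. These graphs are vertex-disjoint. Thus $\sigma$ splits $W$ if and only if every cycle in every $G_k$ has positive sign product. Let $\Gamma_k\subseteq\RR^E_+$ be the closed semialgebraic set where the largest singular value of $C_k(t)$ is multiple, and put $\Gamma=\bigcup_k\Gamma_k$.

We first compare $\Gamma$ with $Z_\sigma$. Fix $t>0$, and simultaneously diagonalize the semidefinite forms $\sum_Px_e^2$ and $\sum_Nx_e^2$ on $tW\cap\RR^E$. This gives a basis $a_1+b_1,\dots,a_r+b_r$ in which the $a_i\in\RR^P$ are pairwise orthogonal, and so are the $b_i\in\RR^N$. Order it so that the ratios $\rho_i=|a_i|/|b_i|\in[0,\infty]$ decrease. Expand the exterior product of the basis. Up to a common factor, the non-zero singular values of $C_k(t)$ are the non-zero numbers among
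\[
\prod_{i\in S}|a_i|\,\prod_{i\notin S}|b_i|,\qquad S\subseteq\{1,\dots,r\},\quad |S|=k.
\]
Hence $t\in\Gamma_k$ if and only if $0<k<r$ and $0<\rho_k=\rho_{k+1}<\infty$. On the other hand, for $0<\rho<\infty$ and $z=(t_P^2,-\rho^2t_N^2)$, the dimension of $K_z$ is the number of $i$ with $\rho_i=\rho$. So $(z,\rho)\mapsto(\sqrt{z_P},\sqrt{-z_N}/\rho)$ maps $Z_\sigma\times\RR_+$ onto $\Gamma$ with finite fibers. In particular, $\Gamma$ has codimension at least $2$.

Next, each $G_k$ is connected. If not, $C_k(t)$ is block diagonal with two non-zero blocks. Each block has the larger norm for some $t>0$, namely near the indicator vector of one of its bases. The locus where the norms agree then disconnects $\RR_+^E$. This is impossible, since that locus lies in $\Gamma_k$.

Suppose that $\sigma$ splits $W$. After sign changes of rows and columns, $C_k(t)$ is non-negative. Since $G_k$ is connected, $C_k(t)C_k(t)^{\mathsf T}$ is irreducible once its zero rows and columns are removed. The Perron--Frobenius theorem gives $\Gamma_k=\emptyset$ for all $k$, so $Z_\sigma=\emptyset$.

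Suppose instead that some $G_k$ has a cycle $I_1,J_1,I_2,J_2,\dots$ with negative sign product. Let $t$ run along the closed polygon through the indicator vectors of
\[
I_1\cup J_1,\quad I_2\cup J_1,\quad I_2\cup J_2,\quad I_3\cup J_2,\quad\dots
\]
On each side, $C_k(t)$ has exactly one non-zero column or exactly one non-zero row. Write it as a positive multiple of $ab^{\mathsf T}$, with unit vectors $a,b$ that vary continuously. Start with $b=e_{J_1}$. After the first side we have $a=\operatorname{sign}(p_{I_2\cup J_1})e_{I_2}$. After the second we have $b=\operatorname{sign}(p_{I_2\cup J_1}p_{I_2\cup J_2})e_{J_2}$. Continuing in this way, we return with $b=-e_{J_1}$.

Translate the polygon by $\varepsilon\one$ with $\varepsilon>0$ small. We obtain a loop in $\RR_+^E\setminus\Gamma_k$ along which the line bundle of top singular vectors is non-trivial. Thus $\RR_+^E\setminus\Gamma_k$ is not simply connected. So $\Gamma_k$ has codimension at most $2$, and $\dim Z_\sigma\ge|E|-3$.
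\end{proof}

\begin{cor}\label{cor:real}
Let $W$ be real and connected, let $\sigma$ split $W$, and let $u\in O_\sigma$. Then the critical points of $\mathcal L_u$ are real and non-degenerate, and they lie in distinct chambers.
\end{cor}

\begin{proof}
Let $x$ be critical. Let $x'$ be $\bar x$ or, if $x$ is real, a real critical point with the same signs as $x$. Then $z=u/(xx')$ has sign vector $\sigma$, so $\dim K_z\le1$. All three claims follow from Lemma~\ref{lem:kernel}.
\end{proof}

\begin{prop}\label{prop:converse}
Let $W$ be real and $3$-connected with $|E|\ge4$, and suppose that $\sigma$ does not split $W$. Then $O_\sigma$ contains a non-resonant degenerate point. It also contains a point $u$ for which $\mathcal L_u$ has a non-real critical point.
\end{prop}

The proof needs a property of the generic point of $Z$.

\begin{lemma}\label{lem:generic}
Let $W$ be $3$-connected with $|E|\ge4$, and let $z\in Z$ be generic. Then $\dim K_z=2$, and $zx^2$ is non-resonant for generic $x\in K_z$. In particular, $z\in\TT$.
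\end{lemma}

\begin{proof}
Where $\dim K_z\ge3$, all $(r-1)$-minors vanish to second order. Since $Z$ is reduced, generically $\dim K_z=2$. At such a point the tangent space of $Z$ is $\{\dot z:Q_{\dot z}|_{K_z}=0\}$.

Suppose that, for some $\emptyset\ne S\subsetneq E$, the form $\sum_{e\in S}z_ex_e^2$ vanishes on $K_z$ for generic $z\in Z$. Then $\sum_{e\in S}z_e\partial/\partial z_e$ is tangent to $Z$. So the prime ideal of $Z$ is homogeneous for the degree in the variables indexed by $S$. Its part of total degree $r-1$ is spanned by the entries of
\[
\operatorname{adj}Q_z=\sum_Iz^I\,v_Iv_I^{\mathsf T}.
\]
In this Cauchy--Binet expansion, $I$ runs over the independent $(r-1)$-sets, and $v_I\in W$ is a non-zero vector vanishing on $I$. It follows that every relation $\sum c_Iv_Iv_I^{\mathsf T}=0$ remains true when restricted to the $I$ with a given value of $|I\cap S|$.

Say that a set \emph{crosses} if it meets both $S$ and $E\setminus S$. We draw two conclusions.
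\begin{enumerate}
\item Every crossing circuit $C$ is spanning. Otherwise, pick $e\in C\cap S$ and $e'\in C\setminus S$, and extend $C\setminus e$ to an independent $(r-1)$-set $I$. For $I'=(I\setminus e')\cup e$, the vectors $v_I$ and $v_{I'}$ are proportional, although $|I\cap S|\ne|I'\cap S|$.
\item No $U_{2,4}$-minor crosses. Obtain it by contracting an independent $(r-2)$-set $J$ and restricting. Its elements $e$ give four pairwise independent vectors $v_{J\cup e}$ in a plane. Their squares satisfy a unique relation, and all four coefficients are non-zero.
\end{enumerate}

As $M$ is connected, there is a crossing circuit $C$, and $|C|=r+1$ by (i). Choose $g\notin C$. The restriction to $C\cup g$ has corank $2$. Its circuits are the complements of its series classes. There are at least three classes, and one of them is $\{g\}$. If there are four or more, then suitable representatives give a crossing $U_{2,4}$-minor, against (ii). So the classes are $\{g\},C_1,C_2$, and $|C_i|\ge2$ because $M$ is simple. The circuits $C_1\cup g$ and $C_2\cup g$ are then not spanning. But one of them crosses, against (i).
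\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
By Theorems~\ref{thm:DSW} and~\ref{thm:spectral}, $Z_\sigma$ is Zariski dense in $Z$. Choose $z\in Z_\sigma$ as in Lemma~\ref{lem:generic}. A generic real $x\in K_z$ is a degenerate critical point for the non-resonant point $u=zx^2\in O_\sigma$. A non-real point $[x]$ with $x\in K_z\cap\TT$ is critical for $u=zx\bar x\in O_\sigma$, since $u/x=z\bar x\in W^\perp$.
\end{proof}

\section{Positivity}\label{sec:positive}

Corollary~\ref{cor:real} does not yet exclude that a point of $O_\sigma$ is a limit of degenerate complex exponents. This is a real concern, because $O_\sigma$ usually meets hyperplanes $u(S)=0$ along which critical points leave $X$.

\begin{thm}\label{thm:positive}
If $W$ is real and connected and $\sigma$ splits $W$, then $\logdisc(W)\cap O_\sigma=\emptyset$.
\end{thm}

\begin{lemma}\label{lem:toric}
Let $W$ be real and connected. Then $Y$ is smooth at all points with at most three parts. Every point of $Y(\RR)$ has arbitrarily small open neighborhoods in $Y(\RR)$ in which the points with at most two parts form a connected set.
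\end{lemma}

\begin{proof}
By \eqref{eq:bundle}, it suffices to prove the same statements for $V$ and its orbits of codimension at most two and one, respectively. Let $\kappa$ be a cone in the fan of $V$, and let $N_\kappa$ be the part of the lattice $\ZZ^E/\ZZ\one$ in its span. The edges of the base polytope are parallel to differences of unit vectors, and its facets have $0/1$ normal vectors. So a facet $\kappa'$ of $\kappa$ is cut out by an equation $w_e=w_{e'}$, and a ray generator $v\in\kappa\setminus\kappa'$ has $v_e-v_{e'}=\pm1$. Thus $N_\kappa=N_{\kappa'}\oplus\ZZ v$. By induction, the ray generators of $\kappa$ generate $N_\kappa$. In particular, cones of dimension at most two are smooth.

Along the orbit of $\kappa$, the variety $V$ is the product of a torus with the affine toric variety of $(\kappa,N_\kappa)$. In the latter, consider the real neighborhood $\{|\chi_i|<\varepsilon\}$ of the fixed point, where the characters $\chi_i$ generate the maximal ideal. The components of the real torus are indexed by $N_\kappa/2N_\kappa$. Each meets the neighborhood in a set that is convex in logarithmic coordinates. Let $t$ be a point of such a set and $v$ a ray generator. The arc $s\mapsto s^v t$, $-1\le s\le1$, stays in the neighborhood. It joins two components that differ by $v$, and at $s=0$ it crosses an orbit of codimension one. As the $v$ generate $N_\kappa$, all components are joined in this way. Finally, real points of orbits of codimension one are limits of real points of the torus.
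\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Condition \eqref{eq:split} passes to minors. Indeed, up to a common factor and sign changes of columns, the Pl\"ucker coordinates of a minor are the $p_{B\cup B_0}$ for a fixed set $B_0$. If $u\in O_\sigma$ in \eqref{eq:boundary}, then $\sigma$ is non-constant on each $E_j$, and Corollary~\ref{cor:real} applies to each $W_j$. Hence all fibers of $f$ over $O_\sigma$ are finite and real.

Fix $u^0\in O_\sigma$ and $\eta\in f^{-1}(u^0)$. There are arbitrarily small neighborhoods $U$ of $\eta$ and balls $B$ around $u^0$ such that $f\colon U\to B$ is a finite branched covering, with $\eta$ the only point over $u^0$. We may assume $B(\RR)\subseteq O_\sigma$. We claim that the degree $\delta$ of this covering is one.

Suppose first that $Y$ is smooth at $\eta$. This case is a local version of a result of \cite{KS}, and we give a direct proof. Choose holomorphic coordinates $\zeta_i$ centered at $\eta$ that are real on real points. The trace $h$ of $\sum\zeta_i^2$ along $f$ is holomorphic on $B$ and vanishes at $u^0$. It is non-negative on $B(\RR)$, because the fibers there are real. So $dh(u^0)=0$. For real $\eta'$ near $\eta$ we obtain
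\[
|\zeta(\eta')|^2\ \le\ h(f(\eta'))\ \le\ \mathrm{const}\cdot|f(\eta')-u^0|^2.
\]
Hence $df_\eta$ is injective and $\delta=1$.

Now let $\eta$ be arbitrary. Let $\Sigma\subset H$ be the union of the subspaces $u(E_1)=\dots=u(E_4)=0$, over all partitions of $E$ into four non-empty sets. They have codimension $3$, so $B(\RR)\setminus\Sigma$ is simply connected. Points over this set have at most three parts. They are smooth by Lemma~\ref{lem:toric}, and unramified by the first case. Therefore $U(\RR)\setminus f^{-1}(\Sigma)$ has exactly $\delta$ components, each mapped homeomorphically onto $B(\RR)\setminus\Sigma$. Approaching $u^0$ by non-resonant real points, we see that each component contains points of $Y^\circ$ arbitrarily close to $\eta$.

Take a neighborhood of $\eta$ in $U(\RR)$ as in Lemma~\ref{lem:toric}. Its points with at most two parts form a connected manifold, on which $f$ is a local diffeomorphism. Removing $f^{-1}(\Sigma)$ leaves it connected, and the remainder meets all $\delta$ components. So $\delta=1$.

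It follows that $f$ is unramified on $U\cap Y^\circ$. Since $f$ is proper, the sets $U$ for the finitely many $\eta\in f^{-1}(u^0)$ cover the preimage of a complex neighborhood of $u^0$. That neighborhood contains no degenerate point.
\end{proof}

\section{Arrangements that are not real}\label{sec:nonreal}

By a \emph{skew quadruple} we mean a non-real realization of $U_{2,4}$, that is, four points of $\PP^1$ not on a circle. It is \emph{balanced} if $\sigma$ takes each sign twice on it.

\begin{thm}\label{thm:nonreal}
Let $W$ be $3$-connected and not real. If $W$ is a balanced skew quadruple, then $\logdisc(W)\cap O_\sigma=\emptyset$. In every other case, $O_\sigma$ contains a non-resonant degenerate point.
\end{thm}

We detect degenerate points by their monodromy, which can be lifted from minors.

\begin{dfn}
An \emph{exchange path} is a path $(x(s),y(s))$ in $W\times W^\perp$, $0\le s\le1$, with the following properties. Each $u(s)=x(s)y(s)$ is a non-resonant point of $O_\sigma$, each $x(s)$ is a non-degenerate critical point, $u(0)=u(1)$, and $[x(0)]\neq[x(1)]$. We call $(W,\sigma)$ \emph{linked} if, for any finitely many linear hyperplanes in $W$ and in $W^\perp$, there is an exchange path avoiding them.
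\end{dfn}

By Lemma~\ref{lem:kernel}, this notion is self-dual. It is also unchanged under $\sigma\mapsto-\sigma$. Minors of $W$ always carry the restriction of $\sigma$.

\begin{lemma}\label{lem:lift}
Let $W'$ be a connected minor of a connected configuration $W$.
\begin{enumerate}
\item If $e$ is not an element of $W'$, then $W\setminus e$ or $W/e$ is connected and has $W'$ as a minor.
\item If $W'$ is linked, then so is $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is standard for matroids, and we check it for configurations. By duality, assume that $W'$ is a minor of $W\setminus e$. If $W\setminus e$ is disconnected, then $W/e$ is connected \cite[Theorem 4.3.1]{Oxley}, and $W'$ is a minor of a component $W|_K$ of $W\setminus e$. Since $W$ is connected, $e$ is not in the span of $K$. So $(W/e)|_K=W|_K$.

For (ii), we may assume $W'=W\setminus e$ by (i) and duality. Then $W\cong W'$, and $W'^\perp$ is the hyperplane $y_e=0$ in $W^\perp$. Choose an exchange path for $W'$ that avoids $x_e=0$ and all given hyperplanes other than $y_e=0$. Each $x(s)$ is a non-degenerate critical point for $W$ with exponent $u_e=0$. Now set $u_e=\varepsilon\sigma_e$, and subtract $\varepsilon\sigma_e$ from one fixed other exponent. For small $\varepsilon>0$, the implicit function theorem deforms the compact path into an exchange path for $W$. It avoids all given hyperplanes, since now $y_e\ne0$.
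\end{proof}

The minors we need are wheels and whirls. For $k\ge2$ and $\lambda\in\CC^*$, let $W_k(\lambda)\subset\CC^{2k}$ have the \emph{spokes} $x_{2j-1}=t_j$ and the \emph{rim} $x_{2j}=t_j-t_{j+1}$, where $1\le j\le k$ and $t_{k+1}=\lambda t_1$. Every realization of a wheel or whirl can be rescaled to this form. Every skew quadruple, in any order, is a $W_2(\lambda)$ with $\lambda\notin\RR$. For $k\ge3$, contracting a rim element makes two spokes parallel, and deleting either of them gives $W_{k-1}(\lambda)$.

\begin{lemma}\label{lem:whirl}
Let $\lambda\notin\RR$. Then $(W_k(\lambda),\sigma)$ is linked in the following two cases:
\begin{enumerate}
\item $k=2$, and one sign occurs exactly three times;
\item $k=3$, and the spokes have one sign while the rim has the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_e=\xi_e-\xi_{e-1}$, with indices modulo $2k$ and distinct $\xi_e\in\RR$. In the coordinates $q_j=t_{j+1}/t_j$, which satisfy $\prod q_j=\lambda$, we have up to a constant
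\[
\mathcal L_u=\sum_j\big(-\xi_{2j}\log q_j+(\xi_{2j}-\xi_{2j-1})\log(1-q_j)\big).
\]
With a Lagrange multiplier $w$, the critical scheme is given by
\begin{equation}\label{eq:R}
q_j=\frac{w-\xi_{2j}}{w-\xi_{2j-1}},\qquad R_\xi(w):=\prod_{j=1}^k\frac{w-\xi_{2j}}{w-\xi_{2j-1}}=\lambda .
\end{equation}
Every solution $w$ is non-real. Suppose that $R_\xi$ has a simple non-real critical point $c$, with critical value $v(\xi)$. Then $\partial\log v/\partial\xi_e=\pm1/(c-\xi_e)$. These numbers span $\CC$ over $\RR$, so $v$ is a submersion to $\CC$.

We first find such a $\xi$ with $v(\xi)=\lambda$ and with $u$ non-resonant of the required signs. The identity
\[
\frac{R(w)-\lambda}{R(w)-\bar\lambda}=\frac{1-\lambda}{1-\bar\lambda}\Big(\frac{w-i}{w+i}\Big)^2
\]
defines a rational function $R$ of degree two with $R(\infty)=1$ and critical value $R(i)=\lambda$. It restricts to an unramified double cover of $\PP^1(\RR)$, so its zeros and poles are real and interlace. After replacing $w$ by $-w$ if necessary, $R=R_\xi$ with $\xi_1<\xi_2<\xi_3<\xi_4$. Then $u$ has signs $(-,+,+,+)$ and is non-resonant, as needed for (i).

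For (ii), let $a_1<a_2<a_3<a_4$ be the points just constructed for $-\lambda$, and put
\[
\xi=(-T,a_2,a_1,a_4,a_3,T),\qquad T\gg0.
\]
The signs of $u$ alternate, and $R_\xi\to-R_a$ as $T\to\infty$. By the submersion property, a small change of $a$ achieves $v(\xi)=\lambda$. A non-zero conormal vector of the manifold $\{v=\lambda\}$ has entries $\pm\operatorname{Re}(\mu/(c-\xi_e))$ with $\mu\in\CC^*$. As a function of real $b$, the expression $\operatorname{Re}(\mu/(c-b))$ vanishes at most once and takes each other value at most twice. So the six entries cannot all lie in $\{0,\pm1\}$. But for $\emptyset\neq S\subsetneq E$, the sum $u(S)$ is a non-zero linear form in $\xi$ with coefficients in $\{0,\pm1\}$. Its differential on $\{v=\lambda\}$ is therefore non-zero. A small move inside this manifold makes $u$ non-resonant.

In either case, let $\Omega$ be a small connected neighborhood of $(\xi,c)$ in $\{(\xi,w):R_\xi(w)=\lambda\}$. This is a real manifold of dimension $2k$, and its degenerate points have codimension $2$. Normalize $t_1=1$, so that $x$ and $y=u/x$ are functions on $\Omega$.

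The class $[x]$ determines $(\xi,w)$ up to a real affine transformation of the line. Indeed, we may take $w=i$, and then the non-real number $q_j$ determines $\xi_{2j-1}$ and $\xi_{2j}$. The same holds for $[y]$: we have $y_{2j}=(w-\xi_{2j-1})/t_j$, so $y_{2j+2}/y_{2j}$ is a fixed multiple of $(w-\xi_{2j+1})/(w-\xi_{2j})$. Thus the maps from $\Omega$ to $\PP(W)$ and $\PP(W^\perp)$ have fibers of dimension at most $2$. The preimage of a hyperplane therefore has dimension at most $(2k-4)+2$.

Removing finitely many such preimages and the degenerate points leaves $\Omega$ connected. For generic nearby $\xi$, both roots of \eqref{eq:R} near $c$ lie in the remaining set. A path between them is an exchange path.
\end{proof}

\begin{lemma}\label{lem:structure}
If $W$ is $3$-connected and not real, and $|E|\ge5$, then $W$ has a minor as in Lemma~\ref{lem:whirl}.
\end{lemma}

\begin{proof}
Among five distinct points of $\PP^1$ that are not on a circle, at most one $4$-subset is on a circle. Suppose that $\sigma$ is constant on a skew quadruple minor, and let $g\in E$ have the other sign. By Lemma~\ref{lem:lift}(i), there is a connected minor consisting of that quadruple and $g$. After dualizing if necessary, $g$ is a fifth point of $\PP^1$, possibly equal to one of the four. It forms a skew quadruple with three of them, which is case (i) of Lemma~\ref{lem:whirl}. We may therefore assume that
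\begin{equation}\label{eq:balanced}
\text{every skew quadruple minor of $W$ is balanced.}
\end{equation}
This excludes non-real minors of type $U_{2,5}$ or $U_{3,5}$, because among five signs at least two $4$-subsets are unbalanced. Replace $W$ by a smallest minor that is $3$-connected, is not real, and has at least five elements. Then its rank and corank are at least $3$, so $|E|\ge6$.

If $W$ is a wheel or a whirl, then $W=W_3(\lambda)$ with $\lambda\notin\RR$, by minimality. Apply \eqref{eq:balanced} to its minors $W_2(\lambda)$. All spokes must have one sign and the rim the other, which is case (ii).

Otherwise we derive a contradiction. By Tutte's wheels and whirls theorem \cite[Theorem 8.8.4]{Oxley} and duality, we may assume that some $W_0=W\setminus e$ is $3$-connected. By minimality, $W_0$ is a configuration of real points of $\PP^{r-1}$, and the point $e$ is not real. Let $\Lambda$ be the real line through $e$ and $\bar e$. Let $D\neq\emptyset$ be the set of points of $W_0$ outside $\Lambda$.

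Take $g\in D$. The configurations $W_0\setminus g$ and $W_0/g$ are connected. So complex conjugation is the only antiholomorphic involution of the ambient projective space that fixes their points. In neither case does it fix $e$. Hence $W\setminus g$ and $W/g$ are both non-real. By Bixby's lemma \cite[Lemma 8.7.3]{Oxley}, the simplification of $W/g$ or the cosimplification of $W\setminus g$ is $3$-connected. By minimality it is a skew quadruple. Thus $W$ has rank $3$ or corank $3$.

If the corank is $3$, then $W_0$ is uniform of corank $2$, and $W_0/g$ is $3$-connected. Adding the new point $e$ preserves this \cite[Proposition 8.2.7]{Oxley}. So $W/g$ contradicts minimality.

Hence $r=3$. Being $3$-connected, $W_0$ is not contained in two lines. In particular, $D$ is not collinear. Each $g\in D$ lies on at least three lines of $W_0$, and on exactly three, since $W/g$ contains no non-real $U_{2,5}$. In $W/g$, one point from each of these lines and $e$ form a skew quadruple. Let $A$ be the set of points of $W_0$ with the same sign as $e$. Then \eqref{eq:balanced} shows that $A\cup g$ is the full point set of one of the three lines through $g$.

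Since $D$ is not collinear, it follows that $A=\{a\}$ with $a\notin D$, and that each line $ag$ with $g\in D$ has only two points. Take distinct $g,g'\in D$. The lines through $g$ are $ga$, $gg'$ and a third line $\ell$. Every point of $\ell\setminus g$ lies on the third line through $g'$, so there is only one such point $b$. Then the lines $gg'$ and $ab$ contain $W_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonreal}]
Suppose that $W$ is not a balanced skew quadruple. By the three lemmas, $W$ has an exchange path. Its loop $u(s)$ lies in one component of the non-resonant part of $O_\sigma$, which is convex. If that component had no degenerate point, the covering in Lemma~\ref{lem:cover} would be trivial over it. This contradicts $[x(0)]\ne[x(1)]$.

Now let $W$ be a balanced skew quadruple. There is a non-zero $z$, unique up to scaling, with $Q_z=0$, and $\logdisc(W)=\{zx^2:x\in W\}$. Suppose that $u=zx^2$ satisfies $u_1,u_2>0>u_3,u_4$. Complete $x$ to a basis $x,x'$ of $W$. The entries of $b=x'/x$ are affine coordinates of the four points, and
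\[
\textstyle\sum u_e=\sum u_eb_e=\sum u_eb_e^2=0 .
\]
Translate so that $u_1b_1+u_2b_2=0$, and hence $u_3b_3+u_4b_4=0$. The last equation shows that $b_1^2$ is a positive multiple of $b_3^2$. So all four points lie on one real line, a contradiction.
\end{proof}

\section{Arbitrary arrangements}\label{sec:general}

Call a subset of $E$ \emph{mixed} if $\sigma$ takes both signs on it. Suppose first that $M$ has components $E_1,\dots,E_c$ with $c\ge2$. Then no critical point is isolated, and Lemma~\ref{lem:cover} shows that $\logdisc$ is the subspace $u(E_1)=\dots=u(E_c)=0$. It meets $O_\sigma$ if and only if every component is mixed.

From now on $W$ is connected and $|E|\ge3$. By the Cunningham--Edmonds theorem \cite[Theorem 8.3.10]{Oxley}, $M$ is built by $2$-sums along a tree. Each node is a circuit or a cocircuit with at least three elements, or a $3$-connected matroid with at least four. No two circuits are adjacent, and no two cocircuits are.

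An edge $p$ of the tree divides $E$ into two sides. The spans of the forms $x_e$ on the two sides meet in a line, and we choose a generator $x_p$. The \emph{piece} $W_v$ is the configuration of the forms $x_a$, where $a$ runs over the elements of $E$ at the node $v$ and the edges at $v$. We write $x\mapsto x^v$ for the surjection $W\to W_v$. Then $W$ is the space of tuples $(x^v)$ that agree along the edges. In particular, $W$ is real if all its pieces are.

Each element $a$ of $W_v$ has a \emph{block} $E_a\subset E$. This is $\{a\}$ if $a\in E$, and the side away from $v$ if $a$ is an edge. The blocks of $W_v$ partition $E$, and we put $u^v_a=u(E_a)$. A non-constant sign vector $\tau$ for $W_v$ is \emph{induced} if $\tau_a\in\sigma(E_a)$ for all $a$.

\begin{thm}\label{thm:general}
We have $\logdisc(W)\cap O_\sigma=\emptyset$ if and only if both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
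\item Every piece that is a circuit or a cocircuit has a block that is not mixed.
\item For every other piece $W_v$ and every induced $\tau$, either $W_v$ is real and $\tau$ splits it, or $W_v$ is a skew quadruple that is balanced for $\tau$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:pieces}
Let $u\in H\cap\TT$.
\begin{enumerate}
\item If $u$ is non-resonant and some $u^v$ is degenerate, then $u$ is degenerate.
\item If $u^v=0$ for a circuit or cocircuit $W_v$, then $u\in\logdisc(W)$.
\item If $u\in\logdisc(W)$, then $u^v=0$ for some circuit or cocircuit, or $u^v\in\logdisc(W_v)$ for some other piece.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in W^\perp$, the form $\sum_{e\in E_a}y_ex_e$ is a multiple $y^v_ax_a$ of $x_a$. This defines $y^v\in W_v^\perp$. If $u=xy$, then $u^v=x^vy^v$. Let $z=y/x$, $x'\in K_z$ and $y'=zx'$. Summing $x'y=xy'$ over $E_a$ gives
\begin{equation}\label{eq:symmetric}
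x'_a\,y^v_a=x_a\,(y')^v_a .
\end{equation}

Suppose that no $u^v$ has a zero entry. Critical points $x^v$ for the exponents $u^v$ can be scaled to agree along the edges. They then give a critical point $x$ for $u$, since the two exponents at an edge are opposite. Every critical point arises in this way. With $z^v=y^v/x^v$ we have $Q_z=\sum_vQ_{z^v}$. Together with \eqref{eq:symmetric}, this identifies $K_z$ with the tuples in $\prod_v K_{z^v}$ that agree along the edges. Hence $x$ is degenerate if and only if some $x^v$ is. Circuits and cocircuits have $\dim K_{z^v}\le1$, so they do not contribute. With Lemma~\ref{lem:cover}, we obtain (i).

The degenerate pairs $(x,y)$ form the zero set of the Hessian determinant in $(W\cap\TT)\times(W^\perp\cap\TT)$. Its components have codimension one, and their images under $u=xy$ are together dense in $\logdisc(W)\cap\TT$. The previous paragraph proves (iii) for all components except those of the form $x_p=0$ or $y^v_p=0$, with $p$ an edge. By duality, it remains to examine $x_p=0$.

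If one end of $p$ is a cocircuit $W_v$, let $E_1,\dots,E_m$ be its blocks, so $m\ge3$. We may assume that none is a singleton, as otherwise neither $x_p=0$ nor $u^v=0$ meets the torus. If neither end is a cocircuit, let $E_1,E_2$ be the two sides of $p$, so $m=2$. In both cases
\[
W\cap\{x_p=0\}=W_1\oplus\dots\oplus W_m,\qquad W_j\subseteq\CC^{E_j}.
\]
Each $W_j$ is connected, because circuits and $3$-connected matroids remain connected when one element is contracted. For $y_j\in W_j^\perp$, write $\sum_{e\in E_j}(y_j)_ex_e=\phi_j(y_j)\,x_p$ on $W$. The linear forms $\phi_j$ are non-zero, and $W^\perp$ is the hyperplane $\sum\phi_j(y_j)=0$ in $\bigoplus W_j^\perp$.

Take a generic pair $(x,y)$ with $x_p=0$. Each of its components $(x_j,y_j)$ is generic for $W_j$. So it is non-degenerate, and $\phi_j(y_j)\ne0$. For $x'\in K_z$, equation \eqref{eq:symmetric} now gives $x'_p=0$. It follows that $x'=(c_1x_1,\dots,c_mx_m)$, where the scalars $c_j$ are subject only to $\sum c_j\phi_j(y_j)=0$. Thus $\dim K_z=m-1$. So $x_p=0$ is a component of the degenerate locus exactly when $m\ge3$. In that case its image is dense in $\{u^v=0\}$. Indeed, by Lemma~\ref{lem:cover} a generic point of this subspace has the form $(x_jy_j)_j$ with all $\phi_j(y_j)\neq0$. Rescaling $(x_j,y_j)$ to $(x_j/c_j,c_jy_j)$ achieves $\sum\phi_j(y_j)=0$. This proves (ii) and (iii).
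\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The subspace $u^v=0$ meets $O_\sigma$ exactly when all blocks of $W_v$ are mixed. So (a) is necessary, by Lemma~\ref{lem:pieces}(ii). Suppose that (b) fails for $W_v$ and $\tau$. By Proposition~\ref{prop:converse} or Theorem~\ref{thm:nonreal}, $O_\tau$ contains a non-resonant degenerate point $u'$. Since $\tau$ is induced, there are points $u\in O_\sigma$ with $u^v=u'$. A generic one is non-resonant, and it is degenerate by Lemma~\ref{lem:pieces}(i).

Conversely, assume (a) and (b), and let $u\in O_\sigma$. By Lemma~\ref{lem:pieces}(iii), it suffices to show that $u^v\notin\logdisc(W_v)$ for each piece in (b). If $W_v$ is a skew quadruple, then no block is mixed, since changing one sign destroys balance. So Theorem~\ref{thm:nonreal} applies.

If $W_v$ is real, we have to allow zero entries in $u^v$. Form $W'$ from $W_v$ by doubling each element whose block is mixed. Give the two copies opposite signs, and give every other element the sign of its block. Call this sign vector $\sigma'$. Let $\pi$ be the linear map that adds the coordinates of the two copies. Then
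\[
Z(W')=\pi^{-1}Z(W_v),\qquad \logdisc(W')=\pi^{-1}\logdisc(W_v),\qquad u^v\in\pi(O_{\sigma'}).
\]
By Theorem~\ref{thm:positive}, it is enough to show that $\sigma'$ splits $W'$. If it does not, then $\pi(Z_{\sigma'}(W'))$ is Zariski dense in $Z(W_v)$, by Theorems~\ref{thm:DSW} and~\ref{thm:spectral}. By Lemma~\ref{lem:generic}, it contains a point $z$ without zero entries. The sign vector $\tau$ of $z$ is non-constant, because $Q_z$ is not definite. So $\tau$ is induced and $Z_\tau(W_v)\neq\emptyset$. By Theorem~\ref{thm:spectral}, this contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Corollary~\ref{cor:real} together with Theorem~\ref{thm:positive}. Proposition~\ref{prop:converse} and Theorem~\ref{thm:nonreal} then give (iii). For (i), let $N=\{\infty\}$. If $\mathcal A$ is real, then $I$ determines $J$ in \eqref{eq:split}, so $\sigma$ splits and (ii) applies. If $\mathcal A$ is not real, then it has a non-real piece, which is neither a circuit nor a cocircuit. This piece has an induced sign vector with exactly one minus sign. So condition (b) of Theorem~\ref{thm:general} fails.
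\end{proof}

\section{Real solutions of the scattering equations}\label{sec:M0m}

For $X=\mathcal M_{0,m}$, the configuration consists of the differences $q_i-q_j$ with $1\le i<j\le m-1$. The exponents are the Mandelstam invariants $s_{ij}$ with these indices, and they sum to zero. The matroid is that of the complete graph $K_{m-1}$, which is $3$-connected for $m\geq5$. A sign vector is a two-coloring of the edges. Cachazo, Mizera and Zhang \cite{CMZ} showed that all solutions are real when only one edge is negative. For $m\ge6$ there is exactly one further type of orthant with this property.

\begin{cor}
For $m\ge6$, the following are equivalent.
\begin{enumerate}
\item The logarithmic discriminant of $\mathcal M_{0,m}$ does not meet $O_\sigma$.
\item For every $s\in O_\sigma$, all solutions of the scattering equations are real.
\item One of the two signs occurs on a single edge only, or on two adjacent edges only.
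\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:converse}, each of (i) and (ii) says that $\sigma$ splits. This holds if $N$ is a single edge. If $N=\{12,13\}$, only $|J|=1$ needs checking in \eqref{eq:split}. Then $I$ is a spanning forest with two components. The minors $p_{I\cup12}$ and $p_{I\cup13}$ are the values of $q_1-q_2$ and $q_1-q_3$ at a vector that is constant on each component. They are equal if both are non-zero, so $\sigma$ splits.

For the converse, first consider $K_4$. A real form $\sum z_{ij}(q_i-q_j)^2$ has rank at most one exactly when it equals $\pm(\sum c_iq_i)^2$ with $c$ real and $\sum c_i=0$. This means $z_{ij}=\mp c_ic_j$. By Theorem~\ref{thm:spectral}, a coloring of $K_4$ fails to split exactly when one color class is a $4$-cycle or a star with three edges. This agrees with Example~\ref{ex:intro}. If $\sigma$ splits, then no $K_4$-minor has such a coloring.

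Let $G$ be the graph of negative edges. Suppose that $G$ has an induced path $1,2,3,4$, and let $5$ be another vertex. Contracting $35$ lets us replace the edge $23$ by $25$. So $25$ is negative, as otherwise a positive $4$-cycle appears. In the same way, $35$ is negative, and $15$ and $45$ are positive. Now contract $12$ and keep the edges $23,24,15$ at the new vertex. The negative edges form a star with three edges at $3$, a contradiction.

So no four vertices of $G$ induce a path, a cycle or a perfect matching. Such a graph is a threshold graph, and it has an isolated or a dominating vertex \cite{CH}. After exchanging the signs if necessary, $G$ has an isolated vertex. Then $G$ has no triangle, since the positive edges joining it to that vertex would form a forbidden star. It has no two disjoint edges either, since they would induce one of the three excluded graphs. Hence the edges of $G$ form a star, and there are at most two of them.
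\end{proof}

\end{document}
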